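\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sums of subvarieties inside theta divisors on Jacobians}
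\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be subvarieties of the Jacobian of a curve of genus $g$, one of them geometrically nondegenerate, whose sum lies in the theta divisor with codimension $\delta$. We show that if their dimensions and the gonality of the curve exceed $600\,\delta$, then up to sign and translation they lie in $W_a$ and $W_{g-1-a}$ for some $a$. This range is optimal up to the constant, and the case $\delta=0$ is Kr\"amer's theorem on summands of the theta divisor. For Brill-Noether general curves whose genus is large in terms of $\delta$, we classify all such pairs without any assumption on their dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\thispagestyle{empty}

\section{Introduction}

Let $A=JC$ be the Jacobian of a smooth complex projective curve of genus $g\geq 2$ with canonical class $K$. Fix a divisor class $\epsilon$ with $(2g-2)\epsilon\sim K$, and send a divisor $D$ to the point $[D]=D-\deg(D)\epsilon$ of $A$. This places the Brill-Noether loci $W^r_k$ and $W_k=W_k^0$ inside $A$ so that the theta divisor $\Theta=W_{g-1}$ is symmetric. Kr\"amer~\cite[th.~1.1]{Kraemer} has shown that if $\Theta=X+Y$ for subvarieties with $\dim X+\dim Y=g-1$, then up to translation and a common sign
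\[
 X \;=\; W_a \quad \textnormal{and} \quad Y\;=\;W_b \quad \textnormal{with} \quad a+b\;=\;g-1 .
\]
In this paper we ask what can be said if $X+Y$ is only contained in $\Theta$. Apart from shrinking the summands, there are now new examples: For all $r,s\geq 0$ one has
\[
 (W_s-W_r)\;+\;W^r_{g-1+r-s} \;\subseteq\; \Theta .
\]
For $rs=0$ these are the decompositions above, and on a general curve the dimensions of the two summands add up to $g-1-rs$ whenever the second one is nonempty.

\medskip

By a {\em theta pair} we mean two irreducible closed subvarieties $X,Y\subset A$ with $X+Y\subseteq \Theta$ such that at least one of them is geometrically nondegenerate in the sense of Ran~\cite{Ran}. The last condition is automatic if $A$ is simple. It ensures that the {\em defect}
\[
 \delta \;=\; g-1-\dim X-\dim Y
\]
is the codimension of $X+Y$ in $\Theta$. Our first result says that Kr\"amer's theorem is stable in a linear range of defects:

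\begin{thm} \label{thm:stable}
Let $(X,Y)$ be a theta pair of defect $\delta$ with
\[
 \min\{\dim X,\, \dim Y,\, \gon(C)\} \;>\; 600\,\delta .
\]
Then there are $z\in A$, integers $a,b\geq 0$ with $a+b=g-1$ and a common sign such that $X\subseteq \pm W_a+z$ and $Y\subseteq \pm W_b-z$.
\end{thm}

For a very general curve, the Jacobian is simple and the gonality exceeds $g/2$, so only the condition on the two dimensions remains. If we drop this condition as well, then the other Brill-Noether loci appear, and in large genus nothing else does. We call $C$ {\em Brill-Noether general} if $W^r_k$ has codimension at least $(r+1)(g-k+r)$ for all $r,k\geq 0$, and so is empty if this number exceeds $g$. A general curve has this property~\cite{GH}.

\begin{thm} \label{thm:all}
For every $\delta$ there is an integer $g_0(\delta)$ with the following property. If $C$ is Brill-Noether general of genus $g\geq g_0(\delta)$, then up to interchanging the summands, every theta pair of defect $\delta$ satisfies
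\[
 X\;\subseteq\; W_s-W_r+z \quad \textnormal{\em and} \quad Y\;\subseteq\; W^r_{g-1+r-s}-z
\]
for some $z\in A$ and some $r,s\geq 0$ with $rs\leq \delta$.
\end{thm}

Both results can be read as statements about the theta-dual $\{y\mid X+y\subseteq \Theta\}$ of Pareschi and Popa~\cite{PP}. For instance, if $X$ is geometrically nondegenerate, then any irreducible component $Y$ of its theta-dual in the range of theorem~\ref{thm:stable} is a translate of some $\pm W_b$. In additive combinatorics, theorem~\ref{thm:stable} would correspond to Freiman's $3k-4$ theorem~\cite{Freiman}, and Kr\"amer's theorem to the description of sumsets of minimal size.

\medskip

Earlier work on sums in theta divisors mostly concerns defect zero. Besides~\cite{Kraemer} it includes Debarre's theorem on minimal classes in Jacobians~\cite{Debarre}, Schreieder's results on curve summands and on the nondegeneracy of summands~\cite{SchreiederCurve,SchreiederDec}, and the study of generic vanishing subschemes in~\cite{CMPS,Chen,MP,PP}. In positive defect, the closest results that we know fix the shape of one summand. The theorems of Martens, Mumford and Keem~\cite[sect.~IV.5]{ACGH} can be read as statements about $X=W_s-W_r$, and abelian subvarieties are treated in~\cite{AH,CMP,DF}, where the finiteness of the Gauss map already plays a role.

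\medskip

The examples in section~\ref{sec:examples} show that in theorem~\ref{thm:stable} the lower bounds for the dimensions and for the gonality must both grow linearly in $\delta$, and that nondegeneracy cannot be omitted. We have not obtained the best constant. We do not know whether $\dim X,\dim Y\geq \delta+2$ and $\gon(C)\geq \delta+4$ would suffice, and we make no attempt to estimate $g_0(\delta)$.

\medskip

An inclusion $X+Y\subsetneq \Theta$ does not give the direct summand of a convolution product from which the Tannakian argument in~\cite{Kraemer} starts. We work instead with the ramification of the Gauss map. A point $x+y$ corresponds to a canonical divisor $D+D'$ split in two halves. In section~\ref{sec:gauss} we show by a Chern class computation that $D$ and $D'$ can be given many common points while each of $x$ and $y$ stays general. An inequality in the spirit of Zak's theorem on tangencies~\cite{Zak} then forces these points into special position with respect to the tangent spaces of $X$ and $Y$. In section~\ref{sec:large} we deduce the conclusion of theorem~\ref{thm:stable}, first for subvarieties of small codimension in $X$ and $Y$ and then for $X$ and $Y$ themselves. The remaining case of theorem~\ref{thm:all}, where one summand has bounded codimension, follows from a Petri theorem for several translates of a line bundle in section~\ref{sec:small}.

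\section{Families of divisors of small codimension} \label{sec:prelim}

\subsection{Conventions}

Subvarieties are closed and irreducible. A subvariety $Y\subset A$ is geometrically nondegenerate if no nonzero decomposable holomorphic form of degree $\dim Y$ on $A$ restricts to zero on $Y$. Equivalently, for every linear subspace $L\subseteq T_0A$, a general point $y\in Y$ satisfies
\begin{equation} \label{eq:transverse}
 T_yY\cap L\;=\;0 \quad \textnormal{or} \quad T_yY+L\;=\;T_0A .
\end{equation}
We write $C_k$ for the $k$-th symmetric power of $C$, and we denote a point of $C^k$ and the corresponding divisor by the same letter. If $\calR\subseteq C^k$ has codimension at most $c$, then so has its image under the projection to any set of coordinates, and at least $k-c$ coordinates of a general point of $\calR$ are independent general points of $C$. We will use three standard facts:

\smallskip

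\begin{enumerate}
\item[(F1)] If $M$ is a line bundle and $q_i\in C$ are independent general points, then $h^0(M-\sum \mu_iq_i)=\max\{0,h^0(M)-\sum\mu_i\}$ for given $\mu_i\geq 0$. This holds since a linear series has only finitely many ramification points. \smallskip
\item[(F2)] If $L$ is a general point of a subvariety $S\subseteq \Pic^k(C)$, then all products $st$ with $s\in H^0(L)$, $t\in H^0(K-L)$ annihilate $T_LS$~\cite[prop.~IV.4.2]{ACGH}. \smallskip
\item[(F3)] Consider two families of vectors indexed by the same finite set. If no set of $n+1$ indices is linearly independent in both families, then the index set has a partition $I_1\sqcup I_2$ such that the rank of the first family on $I_1$ plus the rank of the second on $I_2$ is at most $n$. This is the matroid intersection theorem of Edmonds~\cite{Edmonds}.
\end{enumerate}

\subsection{Two estimates}

For an effective divisor $E$ we put $\exc(E)=\deg E-\deg E_{\mathrm{red}}$.

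\begin{lem} \label{lem:excess}
If $S\subseteq |K|$ is a subvariety of codimension at most $c\leq \gon(C)-2$, then its general member $E$ has $\exc(E)\leq c$.
\end{lem}

{\em Proof.} The multiplicities are constant near $E=\dv(\omega)$, so the tangent space to $S$ lies in $H^0(K-E+E_{\mathrm{red}})/\bbC\omega$. If $\exc(E)>c$, then $E-E_{\mathrm{red}}$ contains a divisor of degree $c+1<\gon(C)$. This divisor imposes independent conditions on $|K|$, so $S$ has codimension at least $c+1$. \qed

\begin{lem} \label{lem:fewpoints}
Let $\zeta$ be a divisor class and $\calR\subseteq C^k$ a subvariety of codimension at most $c$, where $\deg\zeta+k+c<g$. If $h^0(\zeta+R)\geq j\geq 1$ for all $R\in\calR$, then $h^0(\zeta+R_0)\geq j$ for some effective divisor $R_0$ of degree at most $3c$.
\end{lem}

{\em Proof.} By dropping coordinates we may assume that for general $R=(p_1,\dots,p_k)$ no $p_i$ is a base point of $|\zeta+R|$. We claim that then $k\leq 3c$, and we may assume $k>c$. Pick $D\in|\zeta+R|$ disjoint from $R$. By (F2) the values at $p_1,\dots,p_k$ of a form in $H^0(K-D)$ give a conormal vector to $\calR\subseteq C^k$, so these points impose at most $c$ conditions on $H^0(K-D)$. Let $Q\leq R$ consist of $k-c$ independent general points and put $M=K-\zeta$. Then
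\[
 h^0(M-2Q)\;\geq\; h^0(M-R-Q)\;\geq\; h^0(M-R)-c .
\]
The right hand side is positive since $h^0(M-R)\geq g-\deg\zeta-k$. So (F1) gives $h^0(M)-2(k-c)\geq h^0(M)-k-c$, which is the claim. \qed

\section{Ramification of the Gauss map} \label{sec:gauss}

For $\delta=0$ we have $X+Y=\Theta$, and theorem~\ref{thm:stable} is Kr\"amer's theorem. So in this section and the next we assume that $(X,Y)$ is as in theorem~\ref{thm:stable} with $\delta\geq 1$ and that $Y$ is geometrically nondegenerate. We put $d=\dim X$ and $e=\dim Y$.

\subsection{An incidence variety}

Consider the closed subset
\[
 \Sigma \;=\; \{(D,D')\in C_{g-1}\times C_{g-1}\mid D+D'\in |K|\}.
\]
It is finite over $|K|$, and the map $\Sigma\to\Theta$, $(D,D')\mapsto[D]$ is surjective with fibers $|D|\times|D'|$, where $\dim|D|=\dim|D'|$. Fix a subvariety
\[
 T\;\subseteq\;\{(x,y,D,D')\in X\times Y\times\Sigma \mid x+y=[D]\}
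\]
which is surjective and generically finite over $X\times Y$. At a point of $T$ we denote by $\omega$ a holomorphic form with divisor $D+D'$. For smooth points $x\in X$, $y\in Y$ let $N_x,N_y\subseteq H^0(K)$ be the conormal spaces. By (F2) and continuity we have $\omega\in N_x$ at every point of $T$ where $x$ is smooth, and $\omega\in N_y$ at every point where $y$ is smooth.

\medskip

Let $Y^\circ\subseteq Y$ be the set of smooth points where~\eqref{eq:transverse} holds for the tangent spaces $L=T_0B$ of all abelian subvarieties $B\subseteq A$. There are only countably many of these, so $Y^\circ$ contains the very general point of $Y$.

\begin{lem} \label{lem:fibers}
Let $Z\subseteq T$ be a subvariety whose image in $Y$ meets $Y^\circ$, and assume that $\dim Z\geq g-1-c$ where $2c+3\leq\gon(C)$. Then at a general point of $Z$ we have
\[
 \exc(D+D')\;\leq\; c \quad \textnormal{\em and} \quad 2\dim|D|\;\leq\; c+1 .
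\]
\end{lem}

{\em Proof.} We first show that a point of $T$ with $y\in Y^\circ$ is isolated in its fiber over $\Sigma$. Otherwise there is an irreducible curve $\Gamma\subseteq Y$ through $y$ along which the fixed form $\omega$ is conormal to $Y$. Then $\omega$ vanishes on $\Gamma$, hence on the abelian subvariety $B$ generated by $\Gamma-y$. Since $T_yY\cap T_0B\neq 0$, we have $T_yY+T_0B=T_0A$, which gives the contradiction $\omega=0$. So $Z\to|K|$ is generically finite onto its image, and the first inequality follows from lemma~\ref{lem:excess}.

\medskip

Let $S\subseteq\Theta$ be the image of $Z$, let $L\in S$ be general and put $r=\dim|L|$. Then $\dim S\geq g-1-c-2r$, so by (F2) the image $\Lambda$ of
$H^0(L)\otimes H^0(K-L)\to H^0(K)$
has dimension at most $2r+c+1$. Suppose that $2r\geq c+2$. The tensors of rank at most two form a cone of dimension $4r>\dim\Lambda$, so there is a relation $s_1t_1+s_2t_2=0$ of rank two. Hence the morphism $|L|\times|K-L|\to\bbP\Lambda$ fails to be an immersion at $(s_1,t_2)$. The locus where it fails to be an immersion is a nonempty degeneracy locus and therefore has codimension at most $c+1$. At any point $(s,t)$ of this locus we have a relation $s't+st'=0$ where $s'/s=-t'/t$ is nonconstant, and the poles of this function are common zeros of $s$ and $t$. Varying $L$, we obtain a family of codimension at most $2c+1$ in $|K|$ whose members have $\exc\geq\gon(C)$. This contradicts lemma~\ref{lem:excess}. \qed

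\subsection{A rank inequality}

For an effective divisor $P$ let $\rk_x(P)$ and $\rk_y(P)$ be the numbers of conditions that it imposes on $N_x$ and $N_y$.

\begin{lem} \label{lem:rank}
Let $(x,y,D,D')\in T$ where $x,y$ are smooth points, and let $P$ be the greatest common divisor of $D$ and $D'$. Then
\[
 \rk_x(P)+\rk_y(P)\;\leq\;\deg P+\delta .
\]
\end{lem}

{\em Proof.} The reduced fiber of $T$ over $y$ embeds in $C_{g-1}\times C_{g-1}$. Its Zariski tangent space at the given point is a subspace
\[
 \Xi\;\subseteq\; H^0(\mathcal O_D(D))\oplus H^0(\mathcal O_{D'}(D'))
\]
of dimension at least $d$. The differential of the sum map to $C_{2g-2}$ adds the two principal parts. On our fiber the sum map factors through $\bbP N_y\subseteq|K|$, so the image of $\Xi$ consists of principal parts of functions $\alpha/\omega$ with $\alpha\in N_y$. Their poles are bounded by $D+D'-P$, hence $\alpha$ vanishes on $P$. As $\dim N_y=d+\delta+1$, the image of $\Xi$ has dimension at most $d+\delta-\rk_y(P)$.

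\medskip

The kernel consists of pairs $(v,-v)$ with $v\in H^0(\mathcal O_P(P))$. The Abel-Jacobi map sends our fiber into $X+y$, so $v$ is orthogonal to $N_x$ under the residue pairing. Hence the kernel has dimension at most $\deg P-\rk_x(P)$. Adding the two bounds gives the claim. \qed

\subsection{Existence of common points}

We call a variety over $T$ {\em dominant} if it dominates both $X$ and $Y$. To apply lemma~\ref{lem:rank} we need common points of $D$ and $D'$ on a dominant subvariety. We detect these by holomorphic forms, as in Mumford's argument on zero-cycles~\cite{Mumford}.

\begin{prop} \label{prop:common}
If $3m\leq\min\{d,e\}$, then the locus in $T\times C^m$ where
\[
 p_1+\cdots+p_m\;\leq\; D \quad \textnormal{\em and} \quad p_1+\cdots+p_m\;\leq\; D'
\]
has a dominant irreducible component, of dimension at least $d+e-m$.
\end{prop}

{\em Proof.} Put $P=p_1+\cdots+p_m$. The locus is the zero set of a section of the vector bundle of rank $2m$ with fibers $H^0(\mathcal O_P(D))\oplus H^0(\mathcal O_P(D'))$, which gives the bound on the dimension. Suppose that no component is dominant. Let $\hat T\to T$ be a resolution and let $\Pi$ be the top Chern class of the bundle on $\hat T\times C^m$. Consider the ideal $I\subseteq H^*(\hat T,\bbC)$ which annihilates all classes
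\begin{equation} \label{eq:test}
 x^*\alpha\wedge\overline{y^*\beta} \quad \textnormal{with} \quad \alpha\in H^{d,0}(A),\;\beta\in H^{e,0}(A).
\end{equation}
These forms vanish on every variety which is not dominant, and $\Pi$ is represented by an algebraic cycle supported on the zero set~\cite[sect.~14.1]{Fulton}. Hence the integral of $\Pi$ over any homology class of $C^m$ lies in $I$. Let $\theta$ be the pullback of the theta class under the map $x+y$. We will show that $\theta^{3m}\in I$ and then derive a contradiction.

\medskip

On $\hat T\times C$ the universal divisors $D$ and $D'$ have the classes
\[
 \xi+\kappa+(g-1)f \quad \textnormal{and} \quad \xi'-\kappa+(g-1)f,
\]
where $\xi,\xi'\in H^2(\hat T)$, $f$ is the class of a point of $C$, and $\kappa$ is the pullback of the Poincar\'e class in $H^1(A)\otimes H^1(C)$. We have $\kappa f=0$ and $\kappa^2=-2\theta f$, see~\cite[sect.~VIII.2]{ACGH}. Filtering $\mathcal O_P$ by its points we get
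\[
 \Pi\;=\;\prod_{i=1}^m\,(\xi+\kappa_i+\varepsilon_i)(\xi'-\kappa_i+\varepsilon_i)
 \quad \textnormal{where} \quad
 \varepsilon_i\;=\;(g-1)f_i-\sum_{j<i}\Delta_{ij}
\]
and the $\Delta_{ij}$ are the diagonals in $C^m$.

\medskip

Choose disjoint loops $\Gamma_1,\dots,\Gamma_g\subset C$ which form one half of a symplectic basis, and let $\lambda_i\in H^1(\hat T)$ be the integral of $\kappa$ over $\Gamma_i$. Then $\theta$ lies in the ideal generated by the $\lambda_i$. On a product of $j$ distinct loops and $m-j$ distinct points off the loops, all $\varepsilon_i$ restrict to zero. Integrating over such a product shows that
$(\xi\xi')^{m-j}(\xi-\xi')^j\lambda_{i_1}\cdots\lambda_{i_j}\in I$.
Hence $I$ contains the image of $\mathfrak b^m$, where
\[
 \mathfrak b\;=\;\bigl(\xi\xi',\,(\xi-\xi')\theta\bigr)\;\subset\;\bbC[\xi,\xi',\theta].
\]
Next we integrate over all of $C^m$. Using $\Delta_{ij}^2=(2-2g)f_i\Delta_{ij}$, the integral of any monomial in the $\kappa_i,f_i,\Delta_{ij}$ reduces to a product of integrals over $C$ of monomials in $\kappa,f$. So the integral of $\Pi$ is a homogeneous polynomial $Q(\xi,\xi',\theta)$ of degree $m$. The coefficients of $\xi^m$ and of $\xi'^m$ are
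\[
 \int_{C^m}\varepsilon_1\cdots\varepsilon_m\;=\;(g-1)(g-2)\cdots(g-m)\;\neq\;0 .
\]
For $\xi=\xi'=0$ the product becomes $\prod(\varepsilon_i^2+2\theta f_i)$, so the coefficient of $\theta^m$ is $2^m$. The zero set of $\mathfrak b$ in $\bbP^2$ consists of the three coordinate points, and $Q$ vanishes at none of them. Thus $\mathfrak b+(Q)$ is a complete intersection of type $(2,2,m)$ and contains all forms of degree at least $m+2$. Using this $m$ times, we see that every form of degree $3m$ lies in $\mathfrak b^m+(Q)$. So $\theta^n\in I$ for $n=3m$.

\medskip

In suitable linear coordinates the theta class is represented by $\frac i2\sum dz_k\wedge d\bar z_k$. Multiplication by a form~\eqref{eq:test} kills all $dx_k$ and $d\bar y_k$, so after this multiplication we may replace $\theta$ by $\gamma=\frac i2\sum dy_k\wedge d\bar x_k$. The form $\gamma$ is given by the Hermitian pairing between $T_yY$ and $T_xX$. It has rank $\min\{d,e\}\geq n$ at some point, by~\eqref{eq:transverse} for $L=(T_xX)^\perp$. So there are holomorphic forms $\alpha',\beta'$ of degrees $d-n$ and $e-n$ on $A$ for which
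\[
 \psi\;=\;\gamma^n\wedge\overline{x^*\alpha'}\wedge y^*\beta'
\]
is not identically zero. Its conjugate is a linear combination of forms~\eqref{eq:test}, so $\theta^n\in I$ implies $\int_{\hat T}\bar\psi\wedge\psi=0$. This is absurd, since up to a constant factor $\bar\psi\wedge\psi$ is a nonnegative form of top degree which is not identically zero. \qed

\begin{prop} \label{prop:lowrank}
There are a dominant subvariety $G\subseteq T\times C^{62\delta}$ and a partition $I_1\sqcup I_2$ of the indices such that at a general point of $G$ the $p_i$ are distinct common points of $D$ and $D'$, and
\[
 \rk_x\Bigl(\sum_{i\in I_1}p_i\Bigr)+\rk_y\Bigl(\sum_{i\in I_2}p_i\Bigr)\;\leq\;2\delta .
\]
\end{prop}

{\em Proof.} Take the component from proposition~\ref{prop:common} for $m=63\delta$. It is finite over $T$, so lemma~\ref{lem:fibers} gives $\exc(D+D')\leq m+\delta$ at its general point. If the $p_i$ take $k$ distinct values there, then $\exc(D+D')\geq 2m-k$, so $k\geq 62\delta$. We define $G$ by keeping $62\delta$ coordinates which are generically distinct.

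\medskip

Let $S$ be a set of $2\delta+1$ indices, and suppose that at a general point of $G$ the corresponding points impose independent conditions on both $N_x$ and $N_y$. In the locus of $T\times C^S$ where each $p_i$ lies in both $D$ and $D'$, take an irreducible component containing the image of $G$. It is dominant and finite over $T$, and its dimension is at least $d+e-|S|$. At its general point the $p_i$ still impose independent conditions, while by lemma~\ref{lem:fibers} the greatest common divisor of $D$ and $D'$ has degree at most $\exc(D+D')\leq|S|+\delta$. Lemma~\ref{lem:rank} then gives $2|S|\leq|S|+2\delta$, which is false. So there is no such $S$, and (F3) provides the partition. \qed

\section{Summands of large dimension} \label{sec:large}

\subsection{A splitting in small codimension}

We now show that the summands are covered by large subvarieties of the expected shape.

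\begin{prop} \label{prop:leaves}
After replacing $(X,Y)$ by $(-X,-Y)$ if necessary, there are integers $a_0,b_0,n_1,n_2\geq 0$ with $a_0+b_0=g-1$ and $n_1+n_2\leq 11\delta$ such that
\begin{itemize}
\item a general point of $X$ lies on a subvariety $X_0\subseteq X$ which has dimension at least $d-6\delta-n_1$ and is contained in a translate of $W_{a_0}$,
\item a general point of $Y$ lies on a subvariety $Y_0\subseteq Y$ which has dimension at least $e-6\delta-n_2$ and is contained in a translate of $W_{b_0}$.
\end{itemize}
\end{prop}

{\em Proof.} Let $X'\subseteq X\times C^{I_1}$ and $Y'\subseteq Y\times C^{I_2}$ be the images of $G$, so that $G$ lies in
\[
 T'\;=\;T\times_{X\times Y}(X'\times Y').
\]
Near a general point of $G$, the map $T'\to T$ is smooth and $T'$ has pure dimension $\dim X'+\dim Y'$. The two ranks in proposition~\ref{prop:lowrank} are constant on dense open subsets of $X'$ and $Y'$. Since $\omega\in N_x\cap N_y$, near such a point all the equations $\omega(p_i)=0$ therefore follow from at most $2\delta$ of them. So $G$ lies in a subvariety $Z\subseteq T'$ with
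\[
 \dim Z\;\geq\;\dim X'+\dim Y'-2\delta
\]
on which every $p_i$ is contained in $D+D'$. The image of $Z$ in $T$ is dominant of dimension at least $g-1-3\delta$. By lemma~\ref{lem:fibers} and its proof, this image is generically finite over its image in $\Sigma$, and $\dim|D|\leq 2\delta$ at a general point. Hence
\begin{enumerate}
\item[(i)] the image of $Z$ in $X'\times Y'$ has codimension at most $6\delta$,
\item[(ii)] the divisor $D$ moves on $Z$ in a family of dimension at least $g-1-5\delta$.
\end{enumerate}
Changing the signs of $X$ and $Y$ interchanges $D$ and $D'$. So we may assume that $31\delta$ of the $p_i$ lie in $D$ on all of $Z$. Write their sum as $P_1+P_2$ according to the partition $I_1\sqcup I_2$. Replacing $Z$ by a smooth variety which is \'etale over a dense open subset, we have morphisms $q_i:Z\to C$ with pairwise distinct values and integers $\mu_i>0$ such that
\[
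 D\;=\;P_1+P_2+\sum_{i=1}^l\mu_iq_i, \quad \textnormal{where} \quad l\;\leq\; g-1-31\delta .
\]
We shrink $Z$ so that all ranks considered below are constant and the maps to $X'$ and $Y'$ are submersions with values in the smooth loci.

\medskip

At a point of $Z$ let $U$ and $V$ be the tangent spaces to the fibers over $Y'$ and over $X'$ respectively. By (i), the sum $U+V$ has codimension at most $6\delta$ in the tangent space of $Z$, and so
\[
 \dim dx(U)\;\geq\; d-6\delta, \quad \dim dy(V)\;\geq\; e-6\delta .
\]
Let $\bar U,\bar V\subseteq\bbC^l$ be the images of $U,V$ under $(dq_1,\dots,dq_l)$ in local coordinates. On $U$ the differential $dx$ is determined by $dP_1$ and the $dq_i$, and similarly on $V$. Hence
\begin{equation} \label{eq:dims}
 \dim\bar U+\dim\bar V\;\geq\; d+e-12\delta-31\delta\;\geq\; l-13\delta .
\end{equation}

Next we find bilinear forms for which $\bar U$ and $\bar V$ are orthogonal. Let $\alpha\in H^0(K)$ vanish at the values that $q_1,\dots,q_l$ take at our point. Composing local primitives of $\alpha$ on $A$ with the maps $x-[P_1]$ and $y-[P_2]$ gives functions $f_1$ and $f_2$ on $Z$ which are pulled back from $X'$ and $Y'$ respectively. Up to a constant they satisfy
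\[
 f_1+f_2\;=\;\sum_{i=1}^l\mu_i\int^{q_i}\alpha .
\]
The right hand side is critical at our point, so $df_1=-df_2$ vanishes on $U+V$. Hence the forms $\alpha$ for which $df_1=df_2=0$ at our point make up a space $\Omega$ with
\[
 \dim\Omega\;\geq\; g-l-6\delta\;>\;25\delta .
\]
For $\alpha\in\Omega$ the Hessian of $f_1$ has $V$ in its kernel and the Hessian of $f_2$ has $U$ in its kernel. Therefore
\begin{equation} \label{eq:hessian}
 \sum_{i=1}^l\mu_i\,\alpha'(q_i)\,u_iv_i\;=\;0 \quad \textnormal{for all} \quad u\in\bar U,\;v\in\bar V,\;\alpha\in\Omega .
\end{equation}

Let $S\subseteq\{1,\dots,l\}$ with $|S|\leq 25\delta$, and consider the nonzero forms $\alpha\in\Omega$ with $\alpha'(q_i)=0$ for all $i\in S$. By (ii) the tuple $(q_i)$ moves in dimension at least $l-5\delta$, and a form has only finitely many zeros. So as the point of $Z$ varies, these forms sweep out an irreducible family in $|K|$ of dimension at least
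\[
 (l-5\delta)+(g-l-6\delta-|S|-1)\;=\;g-1-(|S|+11\delta).
\]
By lemma~\ref{lem:excess} a general one has at most $|S|+11\delta$ multiple zeros. The kernel of the corresponding bilinear form~\eqref{eq:hessian} then contains the coordinate subspace $\bbC^S$ and has dimension at most $|S|+11\delta$, so that
\[
 \dim(\bar U+\bbC^S)+\dim(\bar V+\bbC^S)\;\leq\; l+|S|+11\delta .
\]
If $\bbC^S$ meets both $\bar U$ and $\bar V$ trivially, this together with~\eqref{eq:dims} gives
\[
 |S|\;\leq\; l-\dim\bar U-\dim\bar V+11\delta\;\leq\;24\delta .
\]
By passing to subsets we see that the assumption $|S|\leq 25\delta$ is superfluous here. Now apply (F3) to the images of the standard basis in $\bbC^l/\bar U$ and $\bbC^l/\bar V$. We get a partition $J_1\sqcup J_2$ with
\[
 \dim(\bar U+\bbC^{J_1})+\dim(\bar V+\bbC^{J_2})\;\leq\; l+11\delta .
\]
In other words, the ranks $n_1$ and $n_2$ of the projections $\bar U\to\bbC^{J_2}$ and $\bar V\to\bbC^{J_1}$ add up to at most $11\delta$.

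\medskip

Fix the point of $Y'$ and the $q_i$ with $i\in J_2$. Then $x$ still moves in dimension at least $d-6\delta-n_1$, and it stays in a translate of $W_{a_0}$ for $a_0=\deg P_1+\sum_{i\in J_1}\mu_i$. This gives $X_0$. In the same way we obtain $Y_0$ with $b_0=\deg P_2+\sum_{i\in J_2}\mu_i$. Since $Z$ is dominant, these subvarieties pass through general points. \qed

\subsection{The residual class}

Let $X_0\subseteq X$ and $Y_0\subseteq Y$ be any two subvarieties as in proposition~\ref{prop:leaves}, chosen independently of each other, such that $Y_0$ meets $Y^\circ$. Then
\[
 \dim X_0+\dim Y_0\;\geq\; g-1-24\delta \quad \textnormal{and} \quad \dim X_0,\,\dim Y_0\;>\;583\delta .
\]
Choose subvarieties $\calF\subseteq C^a$ and $\calE\subseteq C^b$ with $a\leq a_0$, $b\leq b_0$ and points $x^*,y^*\in A$ such that the maps $F\mapsto x^*+[F]$ and $E\mapsto y^*+[E]$ are generically finite onto $X_0$ and $Y_0$. Absorbing constant coordinates in $x^*$ and $y^*$, we arrange that no coordinate is constant on $\calF$ or on $\calE$. Let $\eta$ be the divisor class with
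\[
 [\eta]\;=\;x^*+y^* \quad \textnormal{and} \quad \deg\eta\;=\;g-1-a-b .
\]
Note that $0\leq\deg\eta\leq 24\delta$ and that $\calE\subseteq C^b$ has codimension at most $24\delta$.

\begin{prop} \label{prop:effective}
The class $\eta$ is effective.
\end{prop}

{\em Proof.} Suppose not, so that $h^0(K-\eta)=a+b$. Put $c=96\delta$. If there is an effective divisor $B$ of degree at most $3c$ with $h^0(\eta+B)>0$, we fix one; otherwise we put $B=0$. Let $h=h^0(\eta+B)$. It will suffice to find an effective divisor $R_0$ with
\begin{equation} \label{eq:goal}
 \deg R_0\;\leq\;3c \quad \textnormal{and} \quad h^0(\eta+B+R_0)\;\geq\; h+1 .
\end{equation}
Indeed, for $h=0$ this contradicts the choice of $B$, and for $h>0$ it gives a pencil of degree at most $24\delta+6c=600\delta$.

\medskip

Let $\calT$ be an irreducible component of $T\times_{X\times Y}(\calF\times\calE)$ which maps onto $\calF\times\calE$. On it we have $D\sim\eta+F+E$. Let $s$ and $t$ be sections of $\eta+F+E$ and $K-\eta-F-E$ with divisors $D$ and $D'$. If $E=(p_1,\dots,p_b)$ is a smooth point of $\calE$ and disjoint from $B$, let $N_E$ be the conormal space to $\calE\subseteq C^b$ and put
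\[
 \Lambda\;=\;\bigl\{\sigma\in H^0(\eta+B+F+E)\;\big|\;\bigl((\sigma t)(p_1),\dots,(\sigma t)(p_b)\bigr)\in N_E\bigr\},
\]
where $\sigma t$ is viewed as a differential form with poles in $B$. At a general point of $\calT$ this space contains $H^0(\eta+B)$, and it contains $s$ because $st\in N_y$. Moreover $s$ is not in $H^0(\eta+B)$. Otherwise $F+E\leq D+B$, and since $F+E$ is disjoint from $B$, the class $\eta$ would be effective. So $\dim\Lambda\geq h+1$ at a general point, and by semicontinuity this holds wherever $\Lambda$ is defined.

\medskip

Choose a set $I$ of at most $24\delta$ indices such that for general $E$, the space $N_E$ projects injectively to the coordinates in $I$. Let $\calT_1$ be the image of $\calT$ in $T\times\calE$. On each fiber of $\calT_1\to\calE$ the divisor $D'$ moves in a complete family of dimension at least $\dim X_0\geq|I|$. The divisors $p+C_{g-2}\subset C_{g-1}$ are ample~\cite[prop.~VII.2.2]{ACGH}, so the locus in $\calT_1$ where $p_i\in D'$ for all $i\in I$ has a component $\calZ_1$ which maps onto $\calE$. It has dimension at least $g-1-48\delta$, and so has its image in $T$ because $\calE\to Y_0$ is generically finite. Lemma~\ref{lem:fibers} gives $\dim|D|\leq 24\delta$ at a general point, so the image of $\calZ_1$ in $X\times Y$ has dimension at least $g-1-c$. Choose a subvariety $\calZ\subseteq\calT$ which maps onto $\calZ_1$. Its image in $C^{a+b}$ then has codimension at most $c$.

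\medskip

At a general point of $\calZ$ we can thus select $a+b-c$ coordinates of $(F,E)$ which are independent general points, and at least $b-c$ of them belong to $E$. Since
\[
 F+E+D'\;\in\;|K-\eta| \quad \textnormal{and} \quad h^0(K-\eta)\;=\;a+b,
\]
by (F1) fewer than $c$ of the selected points lie in $D'$. Let $E'$ be the sum of the selected points of $E$ that are not in $D'$. Then $\deg E'>b-2c>4c$. For $\sigma\in\Lambda$ the form $\sigma t$ vanishes at the $p_i$ with $i\in I$, hence at all $p_i$, and so $\sigma$ vanishes on $E'$. This shows
\[
 h^0(\eta+B+R)\;\geq\; h+1 \quad \textnormal{for} \quad R\;=\;F+E-E' .
\]
Here $R$ moves in a family of codimension at most $c$, and $\deg(\eta+B+R)+c<g$. So lemma~\ref{lem:fewpoints} gives~\eqref{eq:goal}. \qed

\subsection{Proof of the stability theorem}

For each general $x\in X$ choose $X_0\ni x$ with data $(x^*,a)$ as above, and for each very general $y\in Y$ choose $Y_0\ni y$ with data $(y^*,b)$. We restrict to Zariski dense sets of points $x$ and $y$ on which $a$ and $b$ are constant. By proposition~\ref{prop:effective} there are effective divisors $H_{x,y}$ of degree $g-1-a-b\leq 24\delta$ with $[H_{x,y}]=x^*+y^*$. Linearly equivalent effective divisors of degree less than the gonality are equal, so
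\[
 H_{x,y}+H_{x',y'}\;=\;H_{x,y'}+H_{x',y}.
\]
Let $H_x$ be the greatest common divisor of the $H_{x,y}$ for all $y$. Taking the greatest common divisor over $y'$ in the last identity, we see that the effective divisor $H'_y=H_{x,y}-H_x$ does not depend on $x$. It follows that the degrees $a'=\deg H_x$ and $b'=\deg H'_y$ and the point
\[
 z\;=\;x^*-[H_x]\;=\;[H'_y]-y^*
\]
depend neither on $x$ nor on $y$. Since $x\in x^*+W_a$ and $y\in y^*+W_b$, we get by density
\[
 X\;\subseteq\; W_{a+a'}+z \quad \textnormal{and} \quad Y\;\subseteq\; W_{b+b'}-z,
\]
where $a+a'+b+b'=g-1$. This proves theorem~\ref{thm:stable}. \qed

\section{Summands of small codimension} \label{sec:small}

In this section $C$ is Brill-Noether general. So $\gon(C)>g/2$, and the general member $L$ of a subvariety of codimension at most $j$ in a Picard variety of $C$ satisfies
\begin{equation} \label{eq:BN}
 h^0(L)\cdot h^1(L)\;\leq\; j .
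\end{equation}
If $X+Y\subseteq\Theta$ and $Y$ has small codimension, then each point of $X$ gives a product of two sections in a small conormal space. We therefore study linear relations between such products.

\subsection{A Petri theorem for translates}

We say that two points $x,x'\in A$ are {\em $n$-distant} if $x-x'\notin W_n-W_n$.

\begin{prop} \label{prop:petri}
For all $k,c\geq 1$ there is an integer $n=n(k,c)$ such that the following holds for $g\geq n$. Suppose that we are given
\begin{itemize}
\item a subvariety $S\subseteq\Pic^\ell(C)$ of codimension at most $c$, where $|\ell-g|\leq c$,
\item an effective divisor $B$ of degree at most $c$,
\item points $x_1,\dots,x_k\in A$, any two of which are equal or $n$-distant.
\end{itemize}
Let $L\in S$ be general, and let $s_i\in H^0(L+x_i)$ be any nonzero sections such that those which belong to the same point of $A$ are linearly independent. Then the map
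\[
 \bigoplus_{i=1}^kH^0(K+B-L-x_i)\;\longrightarrow\; H^0(K+B), \quad (t_i)\;\mapsto\;\sum_{i=1}^k s_it_i
\]
is injective.
\end{prop}

{\em Proof.} We use induction on $k$, the case $k=1$ being clear. We will choose an integer $m$ which is large in terms of $k$ and $c$, and then $n$ large in terms of $k,c,m$. The constants in $O(\cdot)$ depend only on $k$ and $c$, while {\em bounded} means bounded in terms of $k,c,m$.

\medskip

The sections $s_1,\dots,s_k$ span a graded subspace $V=\bigoplus V_x$ of $\bigoplus H^0(L+x)$, where $x$ runs through the distinct $x_i$. Let $V'\subset V$ be the span of $s_1,\dots,s_{k-1}$. The triples $(L,V',V)$ form a projective scheme whose fiber over $L$ has dimension at most $k\cdot\max_ih^0(L+x_i)$. Injectivity of our map depends only on $(L,V)$, and by semicontinuity it fails on a closed subset. If the claim is false, this subset has an irreducible component $\calY$ of dimension at least $g-c$.

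\medskip

{\em Step 1: Imposing base points.} Let $\calY_1\subseteq\calY$ be a subvariety of bounded codimension, let $p\in C$, and let $x$ be one of $x_1,\dots,x_{k-1}$. We claim that $p$ is a base point of $V'_x$ somewhere on $\calY_1$. We argue as Fulton and Lazarsfeld~\cite{FL}. If the claim fails, then the open subset of the projective bundle $\bbP V'_x\to\calY_1$ where $s(p)\neq 0$ is a bundle of affine spaces, so it has nonzero cohomology in degree $2\dim\calY_1$. On the other hand, it is proper over the affine variety $C_\ell\setminus(p+C_{\ell-1})$, and by~\eqref{eq:BN} with $j=g$ the fibers have dimension $O(\sqrt g)$. By Artin's vanishing theorem and the Leray spectral sequence, its cohomology vanishes above degree $\ell+O(\sqrt g)$. For large $g$ this is a contradiction.

\medskip

Applying the claim repeatedly, we see that the locus in $\calY\times C^m$ where all sections in $V'$ vanish at each point of $P\in C^m$ maps onto $C^m$. Let $\calZ$ be an irreducible component which maps onto $C^m$. The locus is cut out by $(k-1)m$ local equations, so $\dim\calZ\geq g-c+m-(k-1)m$. Let $j$ be the codimension of the image of $\calZ$ in $\Pic^\ell(C)\times C^m$, and let $h=\max_ih^0(L+x_i)$ at a general point of $\calZ$. Then $j\leq c+(k-1)m+kh$, and~\eqref{eq:BN} gives $h(h-c-1)\leq j$. Hence
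\[
 h\;=\;O(\sqrt m) \quad \textnormal{and} \quad j\;\leq\;(k-1)m+O(\sqrt m).
\]

{\em Step 2: Moving the base points.} We work at a general point of $\calZ$. The line bundle $M=L-P$ is then general in a subvariety $S'\subseteq\Pic^{\ell-m}(C)$ of codimension at most $j$, and $s_i\in H^0(M+x_i)$ for $i<k$. By induction, for large $n$ the sum
\begin{equation} \label{eq:direct}
 \sum_{i<k}s_i\cdot H^0(K+B-M-x_i) \quad \textnormal{is direct}.
\end{equation}
The subspaces $s_i\cdot H^0(K-M-x_i)$ have dimension at least $m-c$ and are conormal to $S'$ by (F2). So $S'$ has codimension at least $(k-1)(m-c)$. Comparing with the bound for $j$, we find that for fixed $M$ the divisor $P$ still moves in dimension at least $m-O(\sqrt m)$.

\medskip

Take a nontrivial relation $\sum s_it_i=0$ with $t_i\in H^0(K+B-L-x_i)$. By~\eqref{eq:direct} we have $t_k\neq 0$. Write $P=P'+P''$, where $P'$ consists of the points at which all sections in $V$ vanish. The relation shows that $t_k$ vanishes on $P''$. So as a section of $K+B-M-x_k$ it vanishes on $P+P''$. This line bundle has at most $m+h+2c$ independent sections, hence (F1) gives $\deg P''=O(\sqrt m)$.

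\medskip

{\em Step 3: Common zeros.} Now fix $M$ and $P''$, and fix $V$ as a graded subspace of $\bigoplus H^0(M+P''+x)$ with a homogeneous basis $s_1,\dots,s_k$ as above. The last two choices cost $O(\sqrt m)$ parameters, so $P'$ still contains independent general points $q_1,\dots,q_{m'}$ with $m'\geq m-O(\sqrt m)$. Consider the space of relations
\[
 \calK\;=\;\Bigl\{(u_i)\in\bigoplus_{i=1}^kH^0(K+B-M-P''-x_i)\;\Big|\;\sum_{i=1}^k s_iu_i=0\Bigr\}.
\]
By~\eqref{eq:direct} a relation is determined by $u_k$, so $\dim\calK\leq m+O(\sqrt m)$. For large $m$ this is less than $2m'$. Let $\calK_\nu\subseteq\calK$ be the subspace where all $u_i$ vanish at $q_1,\dots,q_\nu$. Since $q_{\nu+1}$ is general, the difference $\dim\calK_\nu-\dim\calK_{\nu+1}$ is the dimension of the span of $\calK_\nu$ over the function field of $C$. Our relation $(t_i)$ is a nonzero element of $\calK_{m'}$, so all these differences are positive, and one of them must be equal to one. For this $\nu$ we have $\dim\calK_\nu\geq 2$, so there is a nonconstant rational function $\varphi$ with $(\varphi t_i)\in\calK$. The polar divisor of $\varphi$ has degree greater than $g/2$, and after removing $P'$ it is contained in the divisor of each nonzero $t_i$. Hence for large $g$, the sections $t_i\in H^0(K+B-L-x_i)$ all vanish on an effective divisor $Q$ of degree $\lceil g/3\rceil$.

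\medskip

{\em Step 4: Conclusion.} By the independence of the $s_i$ there is an index $i<k$ with $t_i\neq 0$ such that either $x_i\neq x_k$, or $x_i=x_k$ and $t_i$ is not proportional to $t_k$. For the divisor $R=\dv(t_k)-Q$ we get
\[
 h^0(x_k-x_i+R)\;\geq\;
 \begin{cases}
 \;1 & \textnormal{if $x_i\neq x_k$}, \\
 \;2 & \textnormal{if $x_i=x_k$}.
 \end{cases}
\]
As the point of $\calZ$ varies, the class of $\dv(t_k)$ moves in a family of codimension at most $j$ in the Picard variety. Since its degree is $g+O(1)$, the divisor $\dv(t_k)$ moves in a family of bounded codimension in a power of the curve, and hence so does $R$. For large $g$ we can apply lemma~\ref{lem:fewpoints} and replace $R$ by an effective divisor of bounded degree. If $n$ is large, then in the first case $x_i$ and $x_k$ are not $n$-distant, and in the second case we contradict $\gon(C)>g/2$. \qed

\subsection{Proof of the classification theorem}

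Let $(X,Y)$ be a theta pair of defect $\delta$ with $\dim X\leq\dim Y$, and let $g$ be large in terms of $\delta$. If $\dim X>600\delta$, then theorem~\ref{thm:stable} gives the claim with $rs=0$, because $-W_{g-1-r}=W^r_{g-1+r}$. So we may assume that $Y\subset A$ has codimension at most $c=601\delta+1$. Put $n=n(c+1,c)$.

\medskip

If two general points of $X$ are $n$-distant, choose $c+1$ pairwise $n$-distant points $x_i\in X$. View $Y$ inside $\Pic^{g-1}(C)$, and for general $L\in Y$ choose nonzero sections $s_i$ of $L+x_i$ and $t_i$ of $K-L-x_i$. The $c+1$ products $s_it_i$ are conormal to $Y$ by (F2) and linearly independent by proposition~\ref{prop:petri}, which is impossible. Hence $X$ lies in a translate of $W_n-W_n$. We can thus write
\[
 X\;=\;\{\,[E]-[F]+z\mid(E,F)\in\calX\,\}
\]
for some $z\in A$ and some subvariety $\calX\subseteq C^s\times C^r$ with $r,s\leq n$. By dropping coordinates we arrange that none of them is constant and that $E$ and $F$ are generically disjoint. Now view $Y+z$ as a subvariety $S\subseteq\Pic^{g-1+r-s}(C)$. We must show that $h^0(L)>r$ for general $L\in S$.

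\medskip

Suppose that $h^0(L)\leq r$. Choose $2c+1$ points $(E_i,F_i)\in\calX$ such that all the divisors $E_i,F_i$ are pairwise disjoint, and then take $L\in S$ general. For each $i$ there is a nonzero $\sigma_i\in H^0(L+E_i-F_i)$, which we view as a rational section of $L$. There are two cases:
\begin{enumerate}
\item[(a)] If $\sigma_i$ has a pole, let $\tau_i\in H^0(K-L-E_i+F_i)$ be any nonzero section.
\item[(b)] Otherwise $\sigma_i\in H^0(L-F_i)$. Then $h^0(L-F_i)>h^0(L)-r$, so by the Riemann-Roch theorem there is a section $\tau_i\in H^0(K-L+F_i)$ which has a pole as a rational section of $K-L$.
\end{enumerate}
In both cases $\sigma_i\tau_i$ is conormal to $S$ by (F2). One of the cases occurs for $c+1$ indices, and we keep only these. Put $B=\sum(E_i+F_i)$. In case (a) the $\sigma_i$ are linearly independent sections of $L+\sum E_i$, because their poles are disjoint. In case (b) the $\tau_i$ are linearly independent sections of $K-L+\sum F_i$. In either case we can apply proposition~\ref{prop:petri} to the corresponding family of line bundles, with all $x_i=0$ and with a constant that depends only on $\delta$. It says that the $c+1$ products $\sigma_i\tau_i$ are linearly independent, which is again impossible.

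\medskip

So $X\subseteq W_s-W_r+z$ and $Y\subseteq W^r_{g-1+r-s}-z$. Comparing dimensions we get
\[
 g-1-\delta\;\leq\;(r+s)+g-(r+1)(s+1)\;=\;g-1-rs,
\]
and theorem~\ref{thm:all} follows. \qed

\section{Examples} \label{sec:examples}

We finally show that each hypothesis in theorem~\ref{thm:stable} is needed. We use two elementary remarks. If $w+W_i\subseteq W_a$ with $i\leq a\leq g-1$, then $w\in W_{a-i}$ by (F1) and the Riemann-Roch theorem. If $w-W_i\subseteq W_a$, then $w\in W^i_{a+i}$.

\begin{ex}
Let $\delta\geq 1$ and let $C$ be a general curve of genus $g>4\delta+2$. Then $X=W_\delta-W_1$ and $Y=W^1_{g-\delta}$ form a theta pair of defect $\delta$ with $\dim X=\delta+1$. In the conclusion of theorem~\ref{thm:stable} we would have $a\leq 2\delta+1$. Since $X$ contains translates of both $W_1$ and $-W_1$, this would give a pencil of degree $2\delta+2$, which does not exist. So the theorem cannot hold for $\dim X=\delta+1$, however large $\dim Y$ and the gonality are.
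\end{ex}

\begin{ex}
Let $C$ be a smooth plane curve of degree $\delta+4\geq 5$ with hyperplane class $H$. It has gonality $\delta+3$ and Clifford index $\delta$. Since $[H]-W_1-W_1\subseteq W_{\delta+2}$, the subvarieties
\[
 X\;=\;[H]-W_1+W_i \quad \textnormal{and} \quad Y\;=\;-W_1+W_j
\]
form a theta pair of defect $\delta$ for all $i,j\geq 1$ with $i+j=g-3-\delta$. In the conclusion of theorem~\ref{thm:stable} we would have $a=i+1+a'$ and $b=j+1+b'$ with $a'+b'=\delta$, and by symmetry we may assume $a'<\delta$. The positive sign would give a $g^1_{a'+2}$, and the negative sign a $g^i_{2i+a'}$ with $h^1\geq 2$. Both are impossible. Since $g$ grows quadratically in $\delta$, for large $\delta$ we can choose both dimensions greater than $600\delta$. So the theorem cannot hold for gonality $\delta+3$.
\end{ex}

\begin{ex}
Let $C\to C'$ be a connected \'etale double cover and $X\subset A$ its Prym variety. The line bundles with norm $K_{C'}$ and odd $h^0$ form a translate $Y\subset\Theta$ of $X$, see~\cite{CMP,DF}. Here $\dim X+\dim Y=g-1$ and $X+Y=Y\subset\Theta$, but $X$ is not a translate of any $\pm W_a$. So the nondegeneracy assumption cannot be dropped.
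\end{ex}

\end{document}
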